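# Uniform estimates in singular limits of acoustic type, with applications to two-phase flows and magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quasilinear hyperbolic systems on the torus in which sound travels at speed of order $1/\varepsilon$. We ask which of them have solutions bounded in $H^s$, on a time interval independent of $\varepsilon$, for all bounded initial data. The answer is read on the symbol governing the slow waves: it must have a symmetrizer that does not depend on the acoustic variables. We prove that this condition is necessary, and that it is sufficient when the symmetrizer extends smoothly to the full system. As an application, we justify the low Mach number limit of the inviscid two-velocity model of two-phase flow for well-prepared data. We show that ill-prepared data obey uniform estimates if and only if the two densities are equal. We also show that the Métivier–Schochet estimates for the non-isentropic Euler equations fail for ideal magnetohydrodynamics, and that the multilayer shallow water system is uniformly well-posed over large topography.

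## 1. Introduction

### 1.1. Presentation of the models and the problem

Many inviscid models at low Mach or Froude number $\varepsilon$ can be written, on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, as

$$
\partial_tU+\frac1\varepsilon\begin{pmatrix}a\,\nabla\cdot(b\,y)\\ \nabla q\\ 0\end{pmatrix}+\sum_{j=1}^d\mathsf A_j(\varepsilon,x,U)\,\partial_jU=F(\varepsilon,x,U). \tag{1.1}
$$

The unknown is $U=(q,y,z)\in\mathbb R\times\mathbb R^d\times\mathbb R^n$. Here $q$ is a pressure fluctuation, $m=by$ is a volume flux, and $z$ collects the other variables. The coefficients $a,b$ are smooth positive functions of $(x,z)$. For the non-isentropic Euler equations, $z$ is the entropy and $y$ is the momentum at the reference pressure.

We fix an open set $\mathcal O\subset\mathbb T^d\times\mathbb R^{1+d+n}$ of admissible states. Functions of $(\varepsilon,x,U)$, such as the real coefficients $\mathsf A_j$ and $F$, are smooth on a neighbourhood of $\{0\}\times\mathcal O$ in $[0,1]\times\mathcal O$. We say that $U$ takes values in $K$ if $(x,U(x))\in K$ for all $x$. We call $\mathcal O$ *cylindrical* if it is defined by a condition $(x,z)\in\mathcal Z$. Throughout, $s>d/2+1$ is an integer.

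For cylindrical $\mathcal O$, we call (1.1) *uniformly well-posed* if, for every compact $K\subset\mathcal Z$ and every $M_0$, there are $T,\varepsilon_0,M>0$ with the following property. Whenever $0<\varepsilon\le\varepsilon_0$, $\|U^{\rm in}\|_{H^s}\le M_0$ and $z^{\rm in}$ takes values in $K$, the solution exists on $[0,T]$ and satisfies $\|U(t)\|_{H^s}\le M$. The data may be ill-prepared, that is, they may contain acoustic waves of size one.

**Question.** *Which systems (1.1) are uniformly well-posed?*

Sufficient conditions have been known since the work of Klainerman and Majda [16], each tied to a particular structure. To our knowledge, no necessary condition of comparable scope is available.

Two models motivate the question. The first is the one-pressure, two-velocity model of two-phase flow [25, 2]:

$$
\begin{aligned}
&\partial_t(\alpha_k\rho_k)+\nabla\cdot(\alpha_k\rho_ku_k)=0,\\
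&\alpha_k\rho_k(\partial_t+u_k\cdot\nabla)u_k+\varepsilon^{-2}\alpha_k\nabla p+\varpi\nabla\alpha_k=(-1)^k\nu\,(u_1-u_2),
\end{aligned}\qquad k=1,2. \tag{1.2}
$$

Here $\alpha_1+\alpha_2=1$, $p=\bar p+\varepsilon q$, and $\rho_k=\rho_k(p)>0$ with $\rho_k'>0$. The interfacial pressure $\varpi$ and the drag coefficient $\nu$ are smooth functions of $(p,\alpha_1,u_1-u_2)$.

The second is non-isentropic ideal magnetohydrodynamics. With $D_t=\partial_t+u\cdot\nabla$, it reads

$$
\begin{aligned}
&\kappa D_tq+\varepsilon^{-1}\nabla\cdot u=0, &&\rho D_tu+\varepsilon^{-1}\nabla q+\tfrac12\nabla|B|^2=(B\cdot\nabla)B,\\
&D_t\eta=0, &&D_tB+B\,\nabla\cdot u=(B\cdot\nabla)u,
\end{aligned} \tag{1.3}
$$

with $\nabla\cdot B=0$. The functions $\kappa,\rho>0$ depend smoothly on $p=\bar p+\varepsilon q$ and on the entropy $\eta$.

### 1.2. Main results

Let $\mathsf A=\sum_j\xi_j\mathsf A_j$. The principal symbol of the singular term acts on $\dot U=(\dot q,\dot y,\dot z)$ by

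$$
\mathsf L\dot U=(a\,\xi\cdot\dot m,\ \xi\dot q,\ 0),\qquad \dot m=b\dot y+(\partial_zb\cdot\dot z)\,y .
$$

We set $\mathsf L_\varepsilon=\mathsf L+\varepsilon\mathsf A$. Writing $\dot y_\perp$ for the part of $\dot y$ orthogonal to $\xi$, we define the *slow coordinates*

$$
\mathsf K_{\rm s}\dot U=(\dot y_\perp,\dot z)\in E_\xi:=\xi^\perp\times\mathbb R^n .
$$

The map $\mathsf K_{\rm s}$ vanishes on $\operatorname{ran}\mathsf L$. It is an isomorphism from $\ker\mathsf L=\{\dot q=0,\ \xi\cdot\dot m=0\}$ onto $E_\xi$, with inverse denoted $\mathsf I$. The *slow symbol* is the endomorphism of $E_\xi$ given by

$$
\mathsf A_{\rm s}(x,U,\xi)=\mathsf K_{\rm s}\,\mathsf A|_{\varepsilon=0}\,\mathsf I .
$$

A symmetrizer of a real matrix $\mathsf N$ is a symmetric positive definite matrix $\mathsf S$ such that $\mathsf S\mathsf N$ is symmetric. Our hyperbolicity assumption is the following.

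**(H1)** *$\mathsf L_\varepsilon$ has a symmetrizer $\mathsf S(\varepsilon,x,U,\xi)$, homogeneous of degree zero in $\xi\neq0$ and smooth up to $\varepsilon=0$.*

Then $\mathsf S_{\rm s}=\mathsf I^\top\mathsf S|_{\varepsilon=0}\,\mathsf I$ is a symmetrizer of $\mathsf A_{\rm s}$ (Lemma 3.1). The decisive condition is:

**(H2)** *$\mathsf S$ can be chosen so that $\mathsf S_{\rm s}$ does not depend on $(q,y)$.*

**Theorem 1.1 (Sufficiency).** *If $\mathcal O$ is cylindrical and (H1), (H2) hold, then (1.1) is uniformly well-posed.*

We say that *norm inflation* occurs if there are $\varepsilon_j\to0$, $t_j\to0$ and smooth solutions $U_j$ on $[0,t_j]$ with the following properties. They take values in a fixed compact subset of $\mathcal O$, the data $U_j(0)$ converge in $H^s$ to a smooth function, and $\|U_j(t_j)\|_{H^s}\to\infty$.

**Theorem 1.2 (Necessity).** *Assume (H1), and that $\mathcal O$ and the coefficients do not depend on $x$. Write $f=(q,y)$. Norm inflation occurs in each of the following cases.*

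1. *$\mathcal O$ is cylindrical and, for some admissible $z_0$ and some $\xi\ne0$, the matrices $\mathsf A_{\rm s}(f,z_0,\xi)$, $f\in\mathbb R^{1+d}$, have no common symmetrizer.*
2. *There is a state $(f_0,z_0)\in\mathcal O$ such that, for every small ball $\mathcal N$ centred at $f_0$, there is $\xi\neq0$ for which the matrices $\mathsf A_{\rm s}(f,z_0,\xi)$, $f\in\mathcal N$, have no common symmetrizer.*

*In the second case the solutions can be confined to any neighbourhood of $(f_0,z_0)$.*

The conditions in these two theorems differ by the smoothness of the symmetrizer and its extension to $\varepsilon>0$. A smoothness gap already exists for non-singular systems [23], and we do not close it in general. It disappears under the constant rank assumptions below. Constant multiplicity of the slow eigenvalues is defined in Section 3.1, and holds in particular when $\mathsf A_{\rm s}$ has real simple eigenvalues.

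**Corollary 1.3 (Characterization).** *Let $\mathcal O$ be cylindrical, let the system be independent of $x$, and let the slow eigenvalues have constant multiplicity. Assume that the space*

$$
\mathfrak S(z,\xi)=\{\mathsf T=\mathsf T^\top:\ \mathsf T\mathsf A_{\rm s}(f,z,\xi)\text{ is symmetric for all }f\}
$$

*has locally constant dimension. Then (1.1) is uniformly well-posed if and only if every $\mathfrak S(z,\xi)$ contains a positive definite matrix.*

For well-prepared data, (H2) is not needed.

**Theorem 1.4 (Well-prepared data).** *Assume (H1). Let the data $U^{\rm in}_\varepsilon$ take values in a compact set $K\subset\mathcal O$ and satisfy*

$$
\|U_\varepsilon^{\rm in}\|_{H^s}+\varepsilon^{-1}\big\|\big(\nabla q,\ \nabla\cdot(by)\big)^{\rm in}_\varepsilon\big\|_{H^{s-1}}\le M_0 .
$$

*There is $T>0$ such that, for small $\varepsilon$, the solutions exist on $[0,T]$ and are bounded in $L^\infty H^s\cap W^{1,\infty}H^{s-1}$. If the data converge in $L^2$, the solutions converge in $C([0,T];H^{s'})$ for all $s'<s$. The limit is the unique solution in this class, with the limiting data, of*

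$$
\partial_tU+(a\vartheta,\nabla\pi,0)+\sum_j\mathsf A_j(0,x,U)\partial_jU=F(0,x,U),\qquad \nabla q=0,\quad \nabla\cdot(by)=0, \tag{1.4}
$$

*where $\pi,\vartheta$ are Lagrange multipliers and $\int\vartheta\,dx=0$.*

We now turn to the models. For (1.2), set $\bar\rho_k=\rho_k(\bar p)$ and $\tilde\rho=\alpha_2\bar\rho_1+\alpha_1\bar\rho_2$. The admissible states satisfy the usual hyperbolicity condition

$$
0<\alpha_1<1,\qquad \varpi(\bar p,\alpha_1,u_1-u_2)>\alpha_1\alpha_2\bar\rho_1\bar\rho_2\,|u_1-u_2|^2/\tilde\rho . \tag{1.5}
$$

**Theorem 1.5 (Two-phase flows).** *Let $d\ge2$ and consider (1.2) under (1.5).*

1. *For any densities, Theorem 1.4 applies, with $by=\alpha_1u_1+\alpha_2u_2$. The limit solves (1.2) with $\rho_k$ replaced by $\bar\rho_k$ and $\varepsilon^{-2}\nabla p$ by $\nabla\pi$, the coefficients $\varpi,\nu$ being evaluated at $\bar p$.*
2. *If $\bar\rho_1=\bar\rho_2$, the system is uniformly well-posed.*
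3. *If $\bar\rho_1\neq\bar\rho_2$, norm inflation occurs near every admissible constant state, whatever the closure law $\varpi$.*

**Theorem 1.6 (Magnetohydrodynamics).** *Let $d\ge2$. For (1.3), norm inflation occurs near every constant state with $B\ne0$ and $\partial_\eta\rho(\bar p,\eta)\neq0$. The initial magnetic field can be taken constant.*

**Theorem 1.7 (Layers over large topography).** *The multilayer shallow water system (6.2), over any smooth bottom, is uniformly well-posed in the limit of small density contrast. The admissible states are those with positive depths and real distinct baroclinic speeds. They include all states with positive depths and sufficiently small shear.*

**Remark 1.8.** For the non-isentropic Euler equations, the only slow eigenvalue is $u\cdot\xi$, and Corollary 1.3 recovers the uniform estimates of [24] on the torus. We do not identify the limit for ill-prepared data, which is a separate averaging problem. Theorem 1.2 uses the recurrence of sound on the torus and makes no claim on $\mathbb R^d$.

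### 1.3. Discussion and strategy

The positive results rest on an idea of Duchêne [8]. The fast eigenvalues lie at distance $1/\varepsilon$ from the others, so the spectral projections are regular down to $\varepsilon=0$. A symmetrizer built from them is an explicit leading part plus $O(\varepsilon)$. The singular terms are cancelled exactly by the leading part, and symbolic calculus is used only where its errors carry no factor $1/\varepsilon$.

In [8] the singular operator has constant coefficients. Here it depends on the solution, so we realize the fast part of the energy through powers of the acoustic operator, as in [24]. The spectral projections let us prescribe the weight of the acoustic modes, and this makes the two constructions compatible.

For the converse, consider a slow wave of wavelength $\varepsilon$. Its frequency is comparable to that of a sound wave of wavelength one, so its amplitude obeys a differential equation with periodic coefficients. Sound waves can trace any loop in the $(q,y)$ variables. Uniform estimates therefore force every monodromy matrix of a control system to have bounded powers. We show that these matrices must then preserve a common scalar product.

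### 1.4. Related earlier results

The classical theory [16] treats general data when the singular operator has constant coefficients and a Friedrichs symmetrizer depends on $\varepsilon U$ only. The use of a bounded time derivative, as in Theorem 1.4, goes back to [16, 5], and pseudo-differential estimates for singular perturbations were developed in [10]. Métivier and Schochet [24] allowed the acoustic operator to depend on a transported entropy; see also [1, 3]. The structure found in [8] is a case of (H2), and that work is limited to small topography. For systems with three scales, see [6, 9].

Recent low Mach number theorems for two-phase flows concern viscous models, in which the phases share one velocity [17, 20, 21] or interact through drag [18]. The incompressible limit of (1.2) is close to the two-layer system studied in [4]. We know of no earlier justification of this limit.

For non-isentropic magnetohydrodynamics with general data, uniform estimates were obtained with magnetic diffusion in [11], and with additional regularity of the entropy along $B$ in [12]. The ideal system is also the subject of [19], on which we do not rely. By Theorem 1.6, a uniform $H^s$ bound for (1.3) on the torus must use more than the $H^s$ norm of the data.

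Parametric resonance is a classical source of counterexamples for hyperbolic equations [7] and of instability in oscillating shear flows [15]. The accessibility argument in Appendix B is adapted from control theory [13].

### 1.5. Outline of the paper

Section 2 recalls the non-singular theory. Section 3 contains the uniform energy estimate, and Section 4 deduces Theorems 1.1 and 1.4. Section 5 proves Theorem 1.2 and Corollary 1.3, and Section 6 treats the three models. Appendix A collects the analytic tools, and Appendix B proves the lemma on monodromy matrices.

## 2. Standard well-posedness theory

In the fast time $\theta=t/\varepsilon$, system (1.1) has symbol $\mathsf L_\varepsilon$ and is regular up to $\varepsilon=0$. Under (H1), the theory of symmetrizable systems ([22, Chapter 7], [26, Chapter 16]) gives the following.

**Proposition 2.1.** *Let $K\subset\mathcal O$ be compact and let $\varepsilon\ge0$ be small.*

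1. *Data in $H^s$ with values in $K$ launch a unique solution, continuous with values in $H^s$, and smooth if the data are smooth. It can be continued as long as it stays in $K$ and is bounded in $W^{1,\infty}$.*
2. *Let $U,\tilde U$ be solutions for $\theta\in[0,\Theta]$, with parameters $\varepsilon,\tilde\varepsilon$, with values in $K$ and with $W^{1,\infty}$ norms at most $M$. Then, with $C=C(K,M,\Theta,s)$,*

$$
\|U(\theta)\|_{H^s}\le C\big(1+\|U(0)\|_{H^s}\big),\qquad 
\|(U-\tilde U)(\theta)\|_{L^2}\le C\big(\|(U-\tilde U)(0)\|_{L^2}+|\varepsilon-\tilde\varepsilon|\big).
$$

This controls the solution only for times $t=O(\varepsilon)$.

## 3. Uniform energy estimates

### 3.1. A symmetrizer adapted to the two scales

The matrix $\mathsf L$ has simple eigenvalues $\pm\sqrt{ab}\,|\xi|$ and the semisimple eigenvalue $0$. For small $\varepsilon$, the matrix $\mathsf L_\varepsilon$ therefore has two simple real eigenvalues near $\pm\sqrt{ab}\,|\xi|$. Their spectral projections $\mathsf P_\pm$, and $\mathsf P_0={\rm Id}-\mathsf P_+-\mathsf P_-$, are smooth up to $\varepsilon=0$ [14, Chapter II].

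Since $\mathsf L_\varepsilon\mathsf P_0=\mathsf P_0\mathsf L_\varepsilon\mathsf P_0$ vanishes at $\varepsilon=0$, the matrix

$$
\mathsf C=\varepsilon^{-1}\mathsf L_\varepsilon\mathsf P_0
$$

is also smooth, and equals $\mathsf P_0\mathsf A\mathsf P_0$ at $\varepsilon=0$. There its restriction to $\operatorname{ran}\mathsf P_0=\ker\mathsf L$ is conjugate to $\mathsf A_{\rm s}$. We say that *the slow eigenvalues have constant multiplicity* if $\mathsf C|_{\operatorname{ran}\mathsf P_0}$ is diagonalizable over $\mathbb R$, with multiplicities that are constant up to $\varepsilon=0$.

For the rest of this section we assume (H1).

**Lemma 3.1.** *$\mathsf S_{\rm s}$ is a symmetrizer of $\mathsf A_{\rm s}$.*

*Proof.* At $\varepsilon=0$, the spaces $\ker\mathsf L$ and $\operatorname{ran}\mathsf L$ are orthogonal for $\mathsf S$. Differentiating $\mathsf S\mathsf L_\varepsilon$ at $\varepsilon=0$ shows that $\mathsf S\mathsf A+(\partial_\varepsilon\mathsf S)\mathsf L$ is symmetric. Its restriction to $\ker\mathsf L\times\ker\mathsf L$, written in slow coordinates, is $\mathsf S_{\rm s}\mathsf A_{\rm s}$. ∎

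Let $\omega=\xi/|\xi|$ and fix an integer $r\ge1$. For pairs $h=(h_0,h_1)\in\mathbb C\times\mathbb C^d$, set

$$
\mathsf Mh=(a\,\omega\cdot h_1,\ b\,\omega h_0),\qquad \mathsf Eh=(h_0/a,\ h_1/b).
$$

Define

$$
\mathsf J\dot U=(\dot q,\dot m),\qquad \mathsf K_{\rm f}=(i\mathsf M)^r\mathsf J,\qquad 
\mathsf S_\flat=\mathsf K_{\rm f}^*\mathsf E\mathsf K_{\rm f}+\mathsf K_{\rm s}^\top\mathsf S_{\rm s}\mathsf K_{\rm s}.
$$

**Lemma 3.2.** *There is a real symmetric symbol $\mathsf S_1$ of degree zero, smooth up to $\varepsilon=0$, such that $\mathsf S_\flat\mathsf A+\mathsf S_1\mathsf L_\varepsilon$ is symmetric.*

*Proof.* The quadratic form of $\mathsf S_\flat$ is

$$
(ab)^r\big(|\dot q|^2/a+|\omega\cdot\dot m|^2/b\big)+(\mathsf S_{\rm s}\mathsf K_{\rm s}\dot U,\mathsf K_{\rm s}\dot U).
$$

In the coordinates $(\dot q,\ \omega\cdot\dot m,\ \mathsf K_{\rm s}\dot U)$, the matrix $\mathsf L$ is block diagonal, with blocks $|\xi|\left(\begin{smallmatrix}0&a\\ b&0\end{smallmatrix}\right)$ and $0$. Hence $\mathsf S_\flat\mathsf L$ is symmetric, and the three eigenspaces of $\mathsf L$ are orthogonal for $\mathsf S_\flat$. Set

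$$
\mathsf S'=\mathsf P_0^\top\mathsf S\mathsf P_0+\sum_\pm\mathsf P_\pm^\top\mathsf S_\flat\mathsf P_\pm .
$$

The projections commute with $\mathsf L_\varepsilon$, which is a real scalar on each $\operatorname{ran}\mathsf P_\pm$. So $\mathsf S'\mathsf L_\varepsilon$ is symmetric.

At $\varepsilon=0$ the forms $\mathsf S$ and $\mathsf S_\flat$ agree on $\ker\mathsf L$, so that $\mathsf S'=\mathsf S_\flat$ there. Thus $\mathsf S_1=(\mathsf S'-\mathsf S_\flat)/\varepsilon$ is smooth, and

$$
\mathsf S_\flat\mathsf A+\mathsf S_1\mathsf L_\varepsilon=\varepsilon^{-1}(\mathsf S'\mathsf L_\varepsilon-\mathsf S_\flat\mathsf L)
$$

is symmetric. ∎

### 3.2. A new set of unknowns

Let $U$ be a smooth solution on $[0,T]$ with values in a compact subset of $\mathcal O$. We treat two cases together.

- **Case I.** (H2) holds and $\|U\|_{H^s}\le M$. We take $\iota=0$.
- **Case II.** $\|U\|_{H^s}+\|\partial_tU\|_{H^{s-1}}\le M$. We take $\iota=0$ or $\iota=1$.

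We set $r=s-\iota$. The notation $O_H(1)$ stands for a term bounded in the space $H$ by a constant $C(M)$, which may depend on the compact set but not on $\varepsilon$ or $t$.

Let $G=F-\sum_j\mathsf A_j\partial_jU$ and $h=(q,by)$. Let $\Pi$ be the Leray projector and let

$$
\mathcal Mh=(a\nabla\cdot h_1,\ b\nabla h_0)
$$

be the acoustic operator. Then $\mathsf E\mathcal M$ is skew-adjoint, and (1.1) gives

$$
\partial_th+\varepsilon^{-1}\mathcal Mh=\mathsf JG,\qquad \partial_t(\Pi y,z)=(\Pi G_y,G_z). \tag{3.1}
$$

In particular, $\partial_tz$ and $\varepsilon\partial_tU$ are $O_{H^{s-1}}(1)$. With the quantization ${\rm Op}$ of Appendix A, we introduce

$$
W=|D|^r\partial_t^\iota U,\qquad X=\mathcal M^r\partial_t^\iota h,\qquad Y={\rm Op}(\mathsf K_{\rm s})W .
$$

**Lemma 3.3.** *The functions $W,X,Y$ are $O_{L^2}(1)$, and*

$$
X={\rm Op}(\mathsf K_{\rm f})W+O_{H^1}(1), \tag{3.2}
$$

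$$
\partial_tX+\varepsilon^{-1}\mathcal MX=-{\rm Op}(i\mathsf K_{\rm f}\mathsf A)W+O_{L^2}(1), \tag{3.3}
$$

$$
\partial_tY=-{\rm Op}(i\mathsf K_{\rm s}\mathsf A)W+O_{L^2}(1), \tag{3.4}
$$

$$
\varepsilon\partial_tW=-{\rm Op}(i\mathsf L_\varepsilon)W+O_{L^2}(1). \tag{3.5}
$$

*Proof.* We count $\nabla U$, $\partial_tz$ and, in Case II, $\partial_tU$ as first derivatives. By the product rule (A.1), a product of derivatives of the solution, multiplied by a smooth function of $(\varepsilon,x,U)$, is $O_{L^2}(1)$ in two situations: if its total order is at most $s$, or if its total order is $s+1$ and it has at least two differentiated factors.

Expand $X$ by the Leibniz rule. The terms in which all derivatives fall on a single occurrence of $U$ add up to ${\rm Op}(\mathsf K_{\rm f})W$. The other terms and their gradients are of the kind just described. This proves (3.2).

Next, (3.1) yields

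$$
\partial_tX+\varepsilon^{-1}\mathcal MX=\mathcal M^r\partial_t^\iota(\mathsf JG)+[\partial_t,\mathcal M^r]\partial_t^\iota h-\iota\,\varepsilon^{-1}\mathcal M^r(\partial_t\mathcal M)h .
$$

By the same expansion, the first term on the right is $-{\rm Op}(i\mathsf K_{\rm f}\mathsf A)W+O_{L^2}(1)$. Each term of the commutator contains both a factor coming from $\partial_tz$ and a derivative of $h$, so the commutator is $O_{L^2}(1)$. Finally, when $\iota=1$,

$$
\varepsilon^{-1}(\partial_t\mathcal M)h=\operatorname{diag}(\partial_ta/a,\ \partial_tb/b)\,(\mathsf JG-\partial_th)=O_{H^{s-1}}(1). \tag{3.6}
$$

This proves (3.3).

By (3.1), $\partial_tY={\rm Op}(\mathsf K_{\rm s})|D|^r\partial_t^\iota G$. The commutator estimate (A.2) gives $|D|^r\partial_t^\iota G=-{\rm Op}(i\mathsf A)W+O_{L^2}(1)$, and Lemma A.1 then gives (3.4). For (3.5), apply $\varepsilon|D|^r\partial_t^\iota$ to (1.1) and use (A.2) again. ∎

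### 3.3. The energy inequality

We extend $\mathsf S_{\rm s}$ to $\mathbb R^{d+n}$ by the identity on $E_\xi^\perp$, and define

$$
\mathcal E=(\mathsf EX,X)+\operatorname{Re}\big({\rm Op}(\mathsf S_{\rm s})Y,Y\big)+\varepsilon\operatorname{Re}\big({\rm Op}(\mathsf S_1)W,W\big).
$$

**Proposition 3.4.** *In both cases, $|d\mathcal E/dt|\le C(M)$.*

*Proof.* The symbols $\partial_t\mathsf E$ and $\varepsilon\partial_t\mathsf S_1$ are bounded in $H^{s-1}$. So is $\partial_t\mathsf S_{\rm s}$: in Case I it involves only $\partial_tz$, by (H2), and in Case II $\partial_tU$ is bounded. By Lemma A.1, the terms in which $\partial_t$ falls on a symbol are bounded by $C(M)$.

For the other terms we use (3.3)–(3.5). The singular contribution $\varepsilon^{-1}\operatorname{Re}(\mathsf E\mathcal MX,X)$ vanishes. Since ${\rm Op}(i\mathsf K_{\rm f}\mathsf A)W$ is $O_{H^{-1}}(1)$, estimate (3.2) allows us to replace $X$ by ${\rm Op}(\mathsf K_{\rm f})W$ in the remaining pairing. Lemma A.1 now gives

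$$
\frac{d\mathcal E}{dt}=-2\operatorname{Re}\Big({\rm Op}\big(i(\mathsf S_\flat\mathsf A+\mathsf S_1\mathsf L_\varepsilon)\big)W,\ W\Big)+O(1).
$$

By Lemma 3.2, the symbol $\mathsf S_\flat\mathsf A+\mathsf S_1\mathsf L_\varepsilon$ is real symmetric. It has degree one and is smooth up to $\varepsilon=0$. The right-hand side is therefore bounded by $C(M)$, by the adjoint estimate of Lemma A.1. ∎

## 4. Well-posedness and convergence

### 4.1. Uniform bounds; proof of Theorem 1.1

We need the following elliptic estimate, in the spirit of [24].

**Lemma 4.1.** *For $1\le r\le s$ and any pair $g=(g_0,g_1)$,*

$$
\|g\|_{H^r}\le C\big(\|\mathcal M^rg\|_{L^2}+\|\operatorname{curl}(g_1/b)\|_{H^{r-1}}+\|g\|_{L^2}\big),
$$

*where $C$ depends only on $\|z\|_{H^s}$ and on a compact set containing the values of $z$.*

*Proof.* The functions $a^{\pm1}$, $b^{\pm1}$ and $\nabla b$ are multipliers on $H^{j-1}$ for $1\le j\le s$. The div-curl estimate therefore gives

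$$
\|g\|_{H^j}\le C\big(\|\mathcal Mg\|_{H^{j-1}}+\|\operatorname{curl}(g_1/b)\|_{H^{j-1}}+\|g\|_{H^{j-1}}\big).
$$

Apply this to $\mathcal M^lg$ with $j=r-l$, for $l=0,\dots,r-1$. The curl term vanishes for $l\ge1$, and the last term is at most $C\|g\|_{H^{r-1}}$. We conclude by interpolating this norm between $L^2$ and $H^r$. ∎

We prove Theorem 1.1 (Case I) and the bounds of Theorem 1.4 (Case II) together, first for smooth data. Constants $C_0$ depend only on $M_0$ and $K$. Assume the bounds of Section 3.2 on $[0,T]$. In what follows, $T$ and $\varepsilon$ are small depending on $M$.

Let $Z=z$ in Case I and $Z=U$ in Case II. Then $\|\partial_tZ\|_{H^{s-1}}\le C(M)$. Hence $Z$ stays in a fixed compact neighbourhood of $K$. By interpolation, $\|Z\|_{H^{s'}}\le M_0+1$ for a fixed $s'\in(d/2+1,s)$.

The symbols $\mathsf E$ and $\mathsf S_{\rm s}$ depend on the solution only through $Z$. Gårding's inequality thus gives

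$$
\|X\|_{L^2}^2+\|Y\|_{L^2}^2\le C_0\big(|\mathcal E|+\|Y\|_{H^{-1}}^2+\varepsilon C(M)\big).
$$

By Proposition 3.4 and (3.4), we have $|\mathcal E|+\|Y\|_{H^{-1}}\le C_0+(T+\varepsilon)C(M)$. It follows that $\|X\|_{L^2}+\|Y\|_{L^2}\le C_0$. Moreover, (3.1) and (3.6) give

$$
(\partial_t+\varepsilon^{-1}\mathcal M)\partial_t^\iota h=O_{L^2}(1).
$$

Pairing with $\mathsf E\partial_t^\iota h$, we obtain $\|\partial_t^\iota h\|_{L^2}\le C_0$.

Take first $\iota=0$. The bound on $Y$ gives $\|z\|_{H^s}+\|\operatorname{curl}y\|_{H^{s-1}}\le C_0$. Lemma 4.1 then gives $\|h\|_{H^s}\le C_0$, and so $\|U\|_{H^s}\le C_0$.

In Case II, take next $\iota=1$. We now know that $\|G\|_{H^{s-1}}\le C_0$. By (3.1), this bounds $\partial_tz$ in $H^{s-1}$ and $\operatorname{curl}(\partial_th_1/b)$ in $H^{s-2}$. Lemma 4.1, applied to $\partial_th$, gives $\|\partial_tU\|_{H^{s-1}}\le C_0$.

We have improved the assumed bound $M$ to a constant $C_0$ independent of $M$. Choose $M=2C_0$, and then $T$ and $\varepsilon_0$. A continuity argument and Proposition 2.1 give existence on $[0,T]$ with this bound. Data in $H^s$ are treated by approximation at fixed $\varepsilon$, using the $L^2$ stability in Proposition 2.1. ∎

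### 4.2. The limit system; proof of Theorem 1.4

By the bounds just proved, the solutions are relatively compact in $C([0,T];H^{s'})$. Moreover, $\varepsilon^{-1}\nabla q$ and $\varepsilon^{-1}\nabla\cdot(by)$ are bounded in $L^\infty H^{s-1}$. Every limit point therefore solves (1.4), and it remains to prove uniqueness.

Let $V=(\dot q,\dot y,\dot z)=U_1-U_2$ be the difference of two solutions. Coefficients are evaluated at $U_1$. Write $\dot y=\Pi\dot y+\nabla\psi$ and $Y=(\Pi\dot y,\dot z)$. The function $\dot q$ depends only on $t$, and

$$
\nabla\cdot\big(b\dot y+(b(x,z_1)-b(x,z_2))\,y_2\big)=0 .
$$

Testing with $\psi$ gives $\|V\|_{L^2}\le C(\|Y\|_{L^2}+|\dot q|)$.

Since both solutions are Lipschitz, terms quadratic in $V$ are bounded in $H^1$ by $C\|V\|_{L^2}$. The constraint thus gives

$$
\Delta\psi=-\nabla\cdot\big(b^{-1}(\partial_zb\cdot\dot z)\,y\big)+O_{L^2}(\|V\|_{L^2}).
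$$

By Lemma A.1, $V={\rm Op}(\mathsf I)Y+O_{H^1}(\|V\|_{L^2})$, and consequently

$$
\partial_tY+{\rm Op}(i\mathsf A_{\rm s})Y=O_{L^2}(\|V\|_{L^2}).
$$

Divide the first equation of (1.4) by $a$ and integrate in $x$, which removes $\vartheta$. Taking the difference and integrating by parts, we find $|\partial_t\dot q|\le C\|V\|_{L^2}$.

For large $\lambda$, the quantity

$$
\operatorname{Re}({\rm Op}(\mathsf S_{\rm s})Y,Y)+\lambda\|Y\|_{H^{-1}}^2+|\dot q|^2
$$

is equivalent to $\|V\|_{L^2}^2$. By Lemmas 3.1 and A.1, its derivative is at most $C\|V\|_{L^2}^2$. Gronwall's lemma gives $V=0$. ∎

## 5. Norm inflation

### 5.1. Proof of Theorem 1.2

We work in the fast time $\theta=t/\varepsilon$.

*Construction of the sound wave.* Let $\mathcal N=\mathbb R^{1+d}$ in the first case, with $f_0$ arbitrary, and let $\mathcal N$ be a small ball centred at $f_0$ in the second. Lemma B.1 provides a smooth periodic function $f:\mathbb R\to\mathcal N$ such that the propagator $R$ over one period of

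$$
\Phi'=-i\mathsf A_{\rm s}(f(\theta),z_0,\xi)\,\Phi
$$

has unbounded powers. Fix a unit vector $\Phi_0\in E_\xi\otimes\mathbb C$ whose orbit under $R$ is unbounded.

Let $c=\sqrt{ab}$, evaluated at $z_0$. Rescaling $\theta$ and $\xi$ together, we may assume that the period is $2\pi/c$. Write $f_0=(q_0,y_0)$ and $f-f_0=(g_0,\dots,g_d)$. Set

$$
g^\pm(\theta,\sigma)=\tfrac12\big(g(\theta-\sigma/c)\pm g(\theta+\sigma/c)\big),
$$

and define

$$
\bar q=q_0+g_0^+(\theta,x_1)+c\sum_{j=1}^dg_j^-(\theta,x_j),\qquad 
\bar y=y_0+c^{-1}g_0^-(\theta,x_1)e_1+\sum_{j=1}^dg_j^+(\theta,x_j)e_j .
$$

Since $\partial_\theta g^\pm=-c\,\partial_\sigma g^\mp$, the function $\bar U=(\bar q,\bar y,z_0)$ solves the fast-time system at $\varepsilon=0$. It is periodic in $\theta$ and $x$, and $\bar U(\theta,0)=(f(\theta),z_0)$. Its distance to $(f_0,z_0)$ is at most $C(d,c)\sup|f-f_0|$. In both cases it therefore takes values in a compact subset of $\mathcal O$.

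*The perturbation.* Fix $\Theta=2\pi l/c$ with $l\in\mathbb N$, and a real function $\chi\in C^\infty(\mathbb T^d)$. Choose $k=k_\varepsilon\in\mathbb Z^d$ with $\varepsilon k\to\xi$. Let $\bar U^\varepsilon$ and $U^\varepsilon$ be the solutions with data

$$
\bar U(0,\cdot)\qquad\text{and}\qquad \bar U(0,\cdot)+2\varepsilon^s\chi\operatorname{Re}\big(e^{ik\cdot x}(0,\Phi_0)\big).
$$

We use Proposition 2.1, interpolation and a continuity argument. For small $\varepsilon$ both solutions exist on $[0,\Theta]$. The first converges to $\bar U$ in every Sobolev space. The second is bounded in $H^s$ and converges to $\bar U$ in $W^{1,\infty}$. The difference $V=U^\varepsilon-\bar U^\varepsilon$ satisfies $\|V\|_{L^2}\le C\varepsilon^s$ and

$$
\limsup_{\varepsilon\to0}\|V(0)\|_{H^s}\le2|\xi|^s\|\chi\|_{L^2}. \tag{5.1}
$$

It solves

$$
\partial_\theta V+\mathsf L_\varepsilon(\bar U^\varepsilon,\nabla)V=Q,\qquad |Q|\le C|V|,\qquad |Q_y|+|Q_z|\le C\varepsilon|V|. \tag{5.2}
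$$

The last bound holds because the $y$ and $z$ rows of $\mathsf L$ have constant coefficients.

*The amplitude equation.* The functions $\varphi^\varepsilon=\varepsilon^{-s}e^{-ik\cdot x}V$ are bounded in $L^\infty(0,\Theta;L^2)$. Let $\varphi$ be a weak-$*$ limit point. Multiply (5.2) by $\varepsilon^{1-s}e^{-ik\cdot x}$ and pass to the limit in distributions. This gives

$$
\mathsf L(\bar U,\xi)\varphi=0. \tag{5.3}
$$

Let $\mathcal K_\varepsilon=e^{-ik\cdot x}\,{\rm Op}(\mathsf K_{\rm s})\,e^{ik\cdot x}$. This Fourier multiplier and its adjoint converge strongly, on every Sobolev space, to the matrices $\mathsf K_{\rm s}(\xi)$ and $\mathsf K_{\rm s}(\xi)^\top$. The operator ${\rm Op}(\mathsf K_{\rm s})$ annihilates the term $\mathsf L(\bar U^\varepsilon,\nabla)V$ exactly. Hence $\Phi^\varepsilon=\mathcal K_\varepsilon\varphi^\varepsilon$ satisfies

$$
\partial_\theta\Phi^\varepsilon=-\mathcal K_\varepsilon\sum_j\mathsf A_j(\varepsilon,\bar U^\varepsilon)(\varepsilon\partial_j+i\varepsilon k_j)\varphi^\varepsilon+O_{L^2}(\varepsilon).
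$$

Tested against a smooth function of $x$, the right-hand side is bounded, and the terms containing $\varepsilon\partial_j$ tend to zero. Along the subsequence, $\Phi^\varepsilon(\theta)$ therefore converges weakly in $L^2$ for every $\theta$. The limit is $\Phi=\mathsf K_{\rm s}(\xi)\varphi$. By (5.3) we have $\varphi=\mathsf I\Phi$, and so

$$
\partial_\theta\Phi=-i\mathsf A_{\rm s}(\bar U(\theta,x),\xi)\,\Phi,\qquad \Phi(0)=\chi\Phi_0 .
$$

This is an ordinary differential equation with parameter $x$. Its propagator $R(x)$ from $0$ to $\Theta$ is continuous in $x$, and $R(0)=R^l$. The limit $\Phi$ does not depend on the subsequence.

The function $e^{-ik\cdot x}|D|^s{\rm Op}(\mathsf K_{\rm s})V(\Theta)$ equals $|\varepsilon D+\varepsilon k|^s\Phi^\varepsilon(\Theta)$, which converges to $|\xi|^s\Phi(\Theta)$ in distributions. By lower semicontinuity of the norm,

$$
\liminf_{\varepsilon\to0}\|V(\Theta)\|_{H^s}\ge|\xi|^s\,\|\chi\,R(\cdot)\Phi_0\|_{L^2}. \tag{5.4}
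$$

*Conclusion.* Given $j$, choose $l$ with $|R^l\Phi_0|\ge2j^2$. Choose $\chi$ with $\|\chi\|_{L^2}=1/j$, supported where $|R(x)\Phi_0|\ge j^2$. By (5.1) and (5.4), we can choose $\varepsilon_j\le1/j$ so small that $t_j=\varepsilon_j\Theta\le1/j$ and

$$
\|V(0)\|_{H^s}\le3|\xi|^s/j,\qquad \|V(\Theta)\|_{H^s}\ge|\xi|^sj/2 .
$$

We may also require that $\|U^{\varepsilon_j}-\bar U\|_{L^\infty}\le1/j$ on $[0,\Theta]$ and that $\|\bar U^{\varepsilon_j}(\Theta)-\bar U(\Theta)\|_{H^s}\le1$. Since $\bar U(\Theta)=\bar U(0)$, the solutions $U^{\varepsilon_j}$ exhibit norm inflation. ∎

### 5.2. Proof of Corollary 1.3

Let $\mathsf P_j$ run over $\mathsf P_\pm$ and the spectral projections of $\mathsf C$ on $\operatorname{ran}\mathsf P_0$. By constant multiplicity they are smooth up to $\varepsilon=0$. For any smooth positive definite $\mathsf T'$ of degree zero, the symbol $\mathsf S=\sum_j\mathsf P_j^\top\mathsf T'\mathsf P_j$ satisfies (H1). Necessity then follows from Theorem 1.2.

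Conversely, suppose that each $\mathfrak S(z,\xi)$ contains a positive definite matrix. At a given point, $\mathfrak S$ is defined by finitely many values of $f$. Since its dimension is locally constant, the same values define it nearby, so $\mathfrak S$ is a smooth vector bundle. A partition of unity yields a smooth positive definite section $\mathsf T(z,\omega)$.

Let $\mathsf T'$ have the quadratic form $|\dot q|^2+|\omega\cdot\dot m|^2+(\mathsf T\mathsf K_{\rm s}\dot U,\mathsf K_{\rm s}\dot U)$. The eigenspaces of $\mathsf A_{\rm s}$ are orthogonal for $\mathsf T$, so $\mathsf S_{\rm s}=\mathsf T$. Thus (H2) holds and Theorem 1.1 applies. ∎

## 6. Applications

Condition (H1) is invariant under smooth changes of unknowns, so we may check it in physical variables.

### 6.1. Two-phase flows; proof of Theorem 1.5

*Reduction to (1.1).* With $\kappa_k=\rho_k'/\rho_k$, the mass equations read

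$$
\partial_t\alpha_k+\nabla\cdot(\alpha_ku_k)+\varepsilon\alpha_k\kappa_k(\partial_t+u_k\cdot\nabla)q=0 .
$$

Set

$$
a^{-1}=\sum_k\alpha_k\kappa_k(\bar p),\quad b=\sum_k\frac{\alpha_k}{\bar\rho_k},\quad y=\frac1b\sum_k\alpha_ku_k,\quad v=\bar\rho_1u_1-\bar\rho_2u_2,\quad z=(\alpha_1,v).
$$

The sum of the mass equations is the equation for $q$ in (1.1). Eliminating $\varepsilon\partial_tq$ gives a non-singular equation for $\alpha_1$. The singular part of $\partial_tu_k$ is $-\nabla q/(\varepsilon\bar\rho_k)$. It cancels in $\partial_tv$ and gives $-\nabla q/\varepsilon$ in $\partial_ty$. The system thus has the form (1.1), and

$$
u_1=\frac y{\bar\rho_1}+\frac{\alpha_2v}{\tilde\rho},\qquad u_2=\frac y{\bar\rho_2}-\frac{\alpha_1v}{\tilde\rho},\qquad 
w:=u_1-u_2=\Big(\frac1{\bar\rho_1}-\frac1{\bar\rho_2}\Big)y+\frac v{\tilde\rho}.
$$

*The symbol.* Let $\xi=\omega$ be a unit vector. In the variables $(q,\alpha_1,u_1,u_2)$, the matrix $\mathsf L_\varepsilon$ is block diagonal. It multiplies $\dot u_{k,\perp}$ by $\varepsilon u_k\cdot\omega$, and it has a longitudinal block acting on $(\dot q,\dot\alpha_1,\omega\cdot\dot u_1,\omega\cdot\dot u_2)$.

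On $\ker\mathsf L$ we have $\dot q=0$ and

$$
\omega\cdot\dot u_1=\frac{\alpha_2\,\omega\cdot\dot v-\bar\rho_2(w\cdot\omega)\dot\alpha_1}{\tilde\rho},\qquad 
\omega\cdot\dot u_2=-\frac{\alpha_1\,\omega\cdot\dot v+\bar\rho_1(w\cdot\omega)\dot\alpha_1}{\tilde\rho}.
$$

Substituting in the equations for $\alpha_1$ and $v$, we find that the slow symbol acts on $(\dot\alpha_1,\omega\cdot\dot v)$ by

$$
(u_*\cdot\omega)\,{\rm Id}+\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad 
\beta=\frac{\alpha_1\alpha_2}{\tilde\rho},\qquad 
\gamma=\frac{\varpi}{\alpha_1\alpha_2}-\frac{\bar\rho_1\bar\rho_2}{\tilde\rho}(w\cdot\omega)^2, \tag{6.1}
$$

where $u_*=(\alpha_2\bar\rho_1u_1+\alpha_1\bar\rho_2u_2)/\tilde\rho$.

By (1.5), $\gamma>0$, so (6.1) has real distinct eigenvalues. As in Section 3.1, the longitudinal block then has four real spectral projections $\mathsf P_j$, smooth up to $\varepsilon=0$. The quadratic form

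$$
\sum_{j=1}^4|\mathsf P_j(\dot q,\dot\alpha_1,\omega\cdot\dot u_1,\omega\cdot\dot u_2)|^2+\sum_k|\dot u_{k,\perp}|^2
$$

satisfies (H1). Theorem 1.4 applies. Passing to the limit in (1.2), where $\varepsilon^{-1}\nabla q$ is bounded, gives the first assertion.

*Equal densities.* Now $b$ is constant and $w=v/\tilde\rho$, so (1.5) is cylindrical. The Jacobian of $U\mapsto(q,\alpha_1,u_1,u_2)$, the lift $\mathsf I$ and the spectral projections of (6.1) depend only on $(z,\omega)$. The symmetrizer above therefore satisfies (H2), and Theorem 1.1 applies.

*Different densities.* A common symmetrizer of the matrices $\mathsf A_{\rm s}$ induces one on the quotient (6.1). A symmetrizer $(s_{ij})$ of (6.1) satisfies $s_{11}\beta=s_{22}\gamma$. Hence $\gamma$ would have to be independent of $y$ at fixed $z$.

When $y$ ranges over a ball, $w$ ranges over a ball too. The difference between the values of $\gamma$ for $\omega=e_1$ and $\omega=e_2$ is a nonzero multiple of $(w\cdot e_1)^2-(w\cdot e_2)^2$, which is not constant on any ball. So one of these two directions admits no common symmetrizer, and the second case of Theorem 1.2 applies. ∎

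### 6.2. Magnetohydrodynamics; proof of Theorem 1.6

Let $\bar\rho(\eta)=\rho(\bar p,\eta)$. System (1.3) has the form (1.1) with

$$
y=\bar\rho u,\qquad z=(B,\eta),\qquad a=1/\kappa(\bar p,\eta),\qquad b=1/\bar\rho .
$$

The Friedrichs symmetrizer $\kappa|\dot q|^2+\rho|\dot u|^2+|\dot B|^2+|\dot\eta|^2$ gives (H1).

On $\ker\mathsf L$ we have $\dot u=(\dot y_\perp-\bar\rho'\dot\eta\,u_\perp)/\bar\rho$. Hence $\mathsf A_{\rm s}=(u\cdot\xi)\,{\rm Id}-(B\cdot\xi)\,\mathsf N$, where

$$
\mathsf N(\dot y_\perp,\dot B,\dot\eta)=\Big(\dot B_\perp,\ \frac{\dot y_\perp-\bar\rho'\dot\eta\,u_\perp}{\bar\rho},\ 0\Big).
$$

Choose $\xi$ with $B\cdot\xi\ne0$. Any symmetrizer makes $\ker\mathsf N$ the orthogonal complement of $\operatorname{ran}\mathsf N$. We have

$$
\operatorname{ran}\mathsf N=\{\xi\cdot\dot B=0,\ \dot\eta=0\},\qquad 
\ker\mathsf N=\{\dot B_\perp=0,\ \dot y_\perp=\bar\rho'\dot\eta\,u_\perp\}.
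$$

The range does not depend on $y$, whereas the kernel varies on every ball of values of $y$. So there is no common symmetrizer, and the second case of Theorem 1.2 applies.

On the invariant hyperplane $\{\dot\eta=0\}$, the form $|\dot y_\perp|^2/\bar\rho+|\dot B|^2$ is a common symmetrizer, so all orbits of $R$ in this hyperplane are bounded. The orbit of $\Phi_0=(0,0,1)$ must then be unbounded. With this choice in Section 5.1, the initial magnetic field is constant, and $\nabla\cdot B=0$ is propagated by the flow. ∎

### 6.3. Layers over topography; proof of Theorem 1.7

With the scaling of [8], the system is

$$
\partial_t\zeta_k+\sum_{i\ge k}\nabla\cdot(h_iu_i)=0,\qquad 
\gamma_k(\partial_t+u_k\cdot\nabla)u_k+\frac{\gamma_1}{\varepsilon^2}\nabla\zeta_1+\sum_{i=2}^kr_i\nabla\zeta_i=0, \tag{6.2}
$$

for $k=1,\dots,N$. Here $h_k=\delta_k+\zeta_k-\zeta_{k+1}$, the bottom $\zeta_{N+1}(x)$ is a given smooth function, and $\gamma_k=1-\varepsilon^2\sum_{i>k}r_i$ with $r_i>0$.

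As in [8], we use the total flux and the shear velocities $v_k=\gamma_ku_k-\gamma_{k-1}u_{k-1}$. Set

$$
q=\zeta_1/\varepsilon,\quad a=1,\quad b=\sum_k\delta_k-\zeta_{N+1}(x),\quad y=\frac1b\sum_kh_ku_k,\quad z=(\zeta_k,v_k)_{2\le k\le N}.
$$

The singular terms cancel in $\partial_tv_k$, and $\gamma_1\sum_kh_k/\gamma_k=b+O(\varepsilon)$. So (6.2) has the form (1.1).

As in Section 6.1, the symbol splits into transported transverse velocities and a longitudinal block, now of size $2N$. The $2N-2$ slow eigenvalues of this block at $\varepsilon=0$ are the baroclinic speeds. When they are real and distinct for every direction, the construction of Section 6.1 gives (H1). By [8, Lemma B.2] they are real and distinct at zero shear for any positive depths, and hence also for small shear.

At $\varepsilon=0$, each $u_k-y$ is a function of $(x,z)$. It follows that $\mathsf A_{\rm s}-(y\cdot\xi)\,{\rm Id}$, the lift $\mathsf I$ and the Jacobian of the change of unknowns depend only on $(x,z,\xi)$. The admissible set is therefore cylindrical, (H2) holds, and Theorem 1.1 applies. ∎

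## Appendix A. Notations and technical tools

We write $(\cdot,\cdot)$ for the Hermitian product of $L^2$ or of $\mathbb C^N$, $D=-i\nabla$, and $\|f\|_{H^s}=\|\langle D\rangle^sf\|_{L^2}$.

Since $s-1>d/2$, the standard product and commutator estimates [22, 26] give

$$
\|\partial^{\beta_1}w_1\cdots\partial^{\beta_l}w_l\|_{L^2}\le C\prod_i\|w_i\|_{H^{s-1}}\qquad\text{if }\sum_i|\beta_i|\le s-1, \tag{A.1}
$$

$$
\|[|D|^r,g]\nabla w\|_{L^2}\le C\|g\|_{H^s}\|w\|_{H^r}\qquad\text{if }1\le r\le s. \tag{A.2}
$$

Let $\sigma(x,\xi)$ be a matrix symbol, smooth and positively homogeneous of degree $\mu\in\{0,1\}$ in $\xi\neq0$. We set $\sigma(x,0)=0$ and

$$
{\rm Op}(\sigma)f=\sum_{\xi\in\mathbb Z^d}e^{ix\cdot\xi}\sigma(x,\xi)\hat f(\xi).
$$

The $H^r$ norm of a symbol means its norm in $C^{d+2}(\mathbb S^{d-1};H^r)$.

**Lemma A.1.** *A symbol of degree zero, bounded in $H^{r}$ with $r>d/2$, defines a bounded operator on $L^2$. For symbols bounded in $H^{r}$ with $r>d/2+1$, the following also hold.*

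1. *An operator of degree zero is bounded on $H^{\pm1}$. An operator of degree one maps $L^2$ to $H^{-1}$.*
2. *The operators ${\rm Op}(\sigma){\rm Op}(\tau)-{\rm Op}(\sigma\tau)$ and ${\rm Op}(\sigma)^*-{\rm Op}(\sigma^*)$ are bounded on $L^2$ if the total degree is one. If it is zero, they map $H^{-1}$ to $L^2$ and $L^2$ to $H^1$.*
3. *If $\sigma=\sigma^*\ge c>0$ has degree zero, then $\operatorname{Re}({\rm Op}(\sigma)f,f)\ge\frac c2\|f\|_{L^2}^2-C\|f\|_{H^{-1}}^2$.*

*Proof.* These are standard facts. Let $\sigma_k$ be the $C^1(\mathbb S^{d-1})$ norm of the Fourier coefficient $\hat\sigma(k,\cdot)$. By Sobolev embedding on the sphere and the Cauchy–Schwarz inequality, $\sum_k\sigma_k<\infty$ if $r>d/2$, and $\sum_k\langle k\rangle\sigma_k<\infty$ if $r>d/2+1$. For $\xi,k'\in\mathbb Z^d$,

$$
|\hat\sigma(k,\xi+k')-\hat\sigma(k,\xi)|\le C\sigma_k\,|k'|\,\big(\langle\xi\rangle+\langle\xi+k'\rangle\big)^{\mu-1}.
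$$

The $L^2$ bound and the first two items follow from Young's inequality on the Fourier side. For the third item, apply the second to $(\sigma-\frac34c)^{1/2}$. ∎

## Appendix B. Monodromy matrices and common symmetrizers

Let $\mathcal N$ be an open convex subset of a Euclidean space, let $f_0\in\mathcal N$, and let $\mathsf N:\mathcal N\to M_p(\mathbb R)$ be smooth. A *loop* is a smooth path $f:[0,\ell]\to\mathcal N$, $\ell>0$, equal to $f_0$ near both endpoints. Its *monodromy* is the value at $\ell$ of the solution of

$$
R'=-i\mathsf N(f)R,\qquad R(0)={\rm Id}.
$$

**Lemma B.1.** *If every monodromy has bounded positive powers, then the matrices $\mathsf N(f)$, $f\in\mathcal N$, have a common symmetrizer.*

*Proof.* By concatenation, the monodromies form a semigroup $\Gamma$. Each $R\in\Gamma$ has $|\det R|=1$ and bounded powers,so it is diagonalizable with eigenvalues of modulus one.

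It suffices to prove that $\Gamma$ is bounded. Its closure is then a compact group, and so preserves a positive Hermitian form $\mathsf S$. This closure contains $e^{-it\mathsf N(f)}$ for all $t\ge0$ and $f\in\mathcal N$, as one sees by using loops that spend most of their time at $f$. Hence $\mathsf S\mathsf N(f)$ is Hermitian, and $\operatorname{Re}\mathsf S$ is the required symmetrizer.

*Step 1: reduction to an affine action.* On an irreducible subquotient of $\mathbb C^p$, the semigroup $\Gamma$ spans all endomorphisms, by Burnside's theorem. The traces $\operatorname{tr}(RR')$ are bounded for $R,R'\in\Gamma$. So $\Gamma$ is bounded on this subquotient, and is unitary there for a suitable norm. This settles the case where $\mathbb C^p$ is a semisimple module.

Suppose that it is not. Let $V$ be a non-semisimple subquotient of minimal dimension, and let $V_1\subset V$ be an irreducible submodule. By minimality, $V_1$ has no invariant complement and $V_2=V/V_1$ is irreducible. Denote by $R_1,R_2$ the unitary maps that $R$ induces on $V_1,V_2$.

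The linear complements of $V_1$ in $V$ form an affine space over $\operatorname{Hom}(V_2,V_1)$. Each $R$ acts on it by an isometry $g_R$ for the Hilbert–Schmidt norm, with linear part

$$
k_R:\ T\mapsto R_1TR_2^{-1}.
$$

Each $g_R$ has a fixed point, because $R$ is diagonalizable. We reach a contradiction by showing that the $g_R$ have a common fixed point.

*Step 2: the linear parts form a compact group.* Call *family* a smooth map from an open subset of a Euclidean space into $M_p(\mathbb C)$ with values in $\Gamma$. Put $\varrho=(R_1,R_2)$. The *range* of a family at a point is the image of $(d\varrho)\varrho^{-1}$. Let $\mathfrak g\subset\mathfrak u(V_1)\oplus\mathfrak u(V_2)$ be the span of all ranges.

The product of two families, with independent parameters and with ranges $\mathfrak h,\mathfrak h'$, is a family with range $\mathfrak h+\operatorname{Ad}(\varrho)\mathfrak h'$. Hence $\mathfrak g$ is invariant under $\operatorname{Ad}(\varrho(\Gamma))$, and by differentiation it is a Lie algebra. The same formula shows that a range of maximal dimension equals $\mathfrak g$.

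Running a loop faster and faster joins its monodromy to the identity. So $\varrho(\Gamma)$ lies in the connected Lie group $G$ with Lie algebra $\mathfrak g$.

The algebra $\mathfrak g$ is the sum of a compact semisimple algebra and of its centre. By Schur's lemma, the centre acts by scalars on $V_1$ and on $V_2$. The image $G'$ of $G$ in the unitary group of $\operatorname{Hom}(V_2,V_1)$ is therefore the product of a compact semisimple group and a connected group of unimodular scalars. In particular, $G'$ is compact and connected.

A family with range $\mathfrak g$ gives a local submersion into $G'$. Thus the semigroup $k(\Gamma)$ contains a nonempty open set $O\subset G'$ which is the image of a bounded subset of $\Gamma$. Take $k\in O$. By compactness, $k^{-1}$ is a limit of positive powers of $k$, so $k^j\in O^{-1}$ for some $j\ge1$. Then $k^jO\subset k(\Gamma)$ is a neighbourhood of the identity, and connectedness gives $k(\Gamma)=G'$.

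*Step 3: the fixed point.* Given $R$, choose $R'\in\Gamma$ with $k_{R'}=k_R^{-1}$. Then $g_{R'}g_R$ is a translation with a fixed point, hence the identity. So $g_R$ depends only on $k_R$, and $k_R\mapsto g_R$ is a homomorphism defined on $G'$. It is bounded on $O$, and therefore on $G'$, which is covered by finitely many translates of $O$.

The $g_R$ thus form a group of isometries with a bounded orbit. The circumcentre of this orbit is a common fixed point, that is, an invariant complement of $V_1$. This is the desired contradiction. ∎
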